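# Max-stable Markov fields and a complete criterion for conditional independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dombry and Eyi-Minko proved that a stationary max-stable Markov chain on $\mathbb Z$ is, up to time reversal, max-autoregressive of order one. We classify the stationary nearest-neighbour max-stable Markov fields on $\mathbb Z^d$ for every $d$, and the max-stable Markov chains without assuming stationarity. For stationary fields of arbitrary finite range we prove a dichotomy between periodicity and exponentially decaying dependence. These results follow from a necessary and sufficient criterion for conditional independence, valid for every max-stable law. In particular, pairwise conditional independence implies joint conditional independence.

## 1. Setting and results

Let $T$ be countable and let $X=(X_t)_{t\in T}$ be simple max-stable, that is, max-stable with standard Fréchet margins. By de Haan's theorem [3], we may write
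$$X_t=\max_{f\in\Phi}f_t,$$
where $\Phi$ is a Poisson process on $\mathcal F=[0,\infty)^T$. We call its points *atoms*. Its intensity, the exponent measure $\mu$, is determined by the law of $X$ and satisfies
$$\mu(\{0\})=0,\qquad \mu(rE)=\mu(E)/r,\qquad \mu(f_t>1)=1 .$$
The restriction of $\mu$ to $\{f_t>0\}$ is the image of $r^{-2}dr\otimes Q_t$ under $(r,w)\mapsto rw$, for a probability measure $Q_t$ on $\{w_t=1\}$. Inequalities between vectors, strict or not, are meant in every coordinate.

### Previous results

The strongest earlier results that I know are the following.

* Dombry and Eyi-Minko [5] classified the stationary first-order Markov chains on $\mathbb Z$. Their proof conditions on a single variable.
* Papastathopoulos and Strokorb [11] proved that if a max-stable vector has a positive continuous density, then conditional independence of two subvectors given the remaining coordinates implies their independence.
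* Améndola, Klüppelberg, Lauritzen and Tran [1] described conditional independence in max-linear Bayesian networks. With Fréchet innovations, these are particular max-stable laws with finitely supported spectral measure. Asenova and Segers [2] determined when such models on trees of transitive tournaments are globally Markov.

Conditional independence for exponent measures, as in [7], is a different notion. Here we use only ordinary conditional independence, written $\perp$.

### New results

Let $N\subset\mathbb Z^d\setminus\{0\}$ be finite, nonempty and symmetric, and put $\partial\Lambda=(\Lambda+N)\setminus\Lambda$. A field on $\mathbb Z^d$ is *$N$-Markov* if
$$X_\Lambda\perp X_{(\Lambda\cup\partial\Lambda)^c}\mid X_{\partial\Lambda}\qquad\text{for every finite }\Lambda .$$
A Markov chain of order $p$ on $\mathbb Z$ is $N$-Markov for $N=\{\pm1,\dots,\pm p\}$; see [10, Ch. 3].

**Theorem 1 (all dimensions).** Let $N=\{\pm e_1,\dots,\pm e_d\}$, or more generally assume that
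$$u+v\notin N\quad\text{and}\quad kv\notin N\qquad\text{for all }u,v\in N\text{ and integers }k\ge2. \tag{N}$$
A stationary simple max-stable field on $\mathbb Z^d$ is $N$-Markov if and only if, for some $v\in N$, one of the following holds.

* (a) $X$ has the law of $\big(\max_{n\ge0}(1-a)a^nF_{t-nv}\big)_t$, where $a\in[0,1)$ and the $F_t$ are i.i.d. standard Fréchet.
* (b) $X_{t+v}=X_t$ a.s. for all $t$.

In case (a) the field consists of independent max-AR(1) chains on parallel lines. Taking $d=1$ and $N=\{\pm1\}$ gives the main theorem of [5], assuming only the two-sided Markov property.

**Theorem 2 (all ranges).** Let $N$ be arbitrary and let $X$ be stationary, simple max-stable and $N$-Markov. Then either $X_{t+v}=X_t$ a.s. for some $v\in N$ and all $t$, or there is $\gamma>0$ such that
$$\mu(f_0>1,\ f_t>1)=O(e^{-\gamma|t|})\qquad\text{and}\qquad f_t=O(e^{-\gamma|t|})\ \text{ for $\mu$-a.e. }f .$$
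In the second case $X$ is a mixed moving maximum. If all finite-dimensional margins of $X$ have positive densities, then $X$ is i.i.d.

Call an ordered pair *autoregressive* if it has the law of $(F,\ aF\vee(1-a)F')$ for some $a\in[0,1]$, with $F,F'$ independent standard Fréchet. A Markov chain splits into independent pieces wherever two consecutive variables are independent. The next theorem therefore classifies all simple max-stable Markov chains.

**Theorem 3 (no stationarity).** Let $X$ be a Markov chain on an interval of $\mathbb Z$ whose consecutive pairs are simple max-stable and dependent. Then $X$ is max-stable if and only if there is $k\in\mathbb Z\cup\{\pm\infty\}$ such that $(X_t,X_{t+1})$ is autoregressive for all $t>k$ and $(X_{t+1},X_t)$ is autoregressive for all $t<k$. The pair $(X_k,X_{k+1})$ is unrestricted.

We now state the general criterion. Fix a finite nonempty $C\subset T$ and let $P_x$ be the law of $\Phi$ given $X_C=x$. For $i\notin C$, let $m_i=m_i(x)$ be the essential infimum of $X_i$ under $P_x$. An atom $f$ is *active* at $c\in C$ if $f_c=x_c$, and active at $i\notin C$ if $f_i>m_i$.

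Define a graph $\mathcal G(x)$ on $T$ by putting $s\sim t$ when, with positive $P_x$-probability, some atom is active at both $s$ and $t$. Section 2 expresses this graph in terms of $\mu$. A *$C$-path* is a path whose interior vertices, if any, lie in $C$.

**Theorem 4 (criterion).** Let $X$ be any simple max-stable process, and let $A,B,C\subset T$ be disjoint, with $C$ finite and nonempty. Then $X_A\perp X_B\mid X_C$ if and only if, almost surely, $\mathcal G(X_C)$ contains no $C$-path from $A$ to $B$.

**Corollary 5.** In the setting of Theorem 4:

1. $X_A\perp X_B\mid X_C$ if and only if $X_i\perp X_j\mid X_C$ for all $i\in A$ and $j\in B$.
2. Whether $X_A\perp X_B\mid X_C$ holds depends only on the null sets of $\mu$.
3. Suppose that $A,B$ are finite and $X_{A\cup B\cup C}$ has an a.e. positive density. Then $X_A\perp X_B\mid X_C$ if and only if $C$ splits as $C_1\sqcup C_2$ with $X_{A\cup C_1}$ independent of $X_{B\cup C_2}$.

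Part 3 removes the continuity assumption of [11] and strengthens its conclusion to an equivalence.

Theorem 4 gives a necessary and sufficient condition for the Markov property of any order. I do not give a parametric list of the chains of order two or more. Section 7 shows that the stationary chains of order two already form an infinite-dimensional family.

## 2. The conditional law

For $c\in C$, a.s. a unique atom $\varphi^c$ satisfies $\varphi^c_c=X_c$. Let $\Pi$ be the partition of $C$ that groups the sites with the same such *extremal* atom. Write $\varphi^\tau$ for the atom belonging to the block $\tau$.

For nonempty $\tau\subset C$, let $\mu_\tau$ be the image of $\mu|_{\{f_\tau>0\}}$ under $f\mapsto f_\tau$. Let $\kappa_\tau(y,df)$ be the conditional law of $f$ given $f_\tau=y$. For a partition $\pi$ of $C$, put $\mu_\pi=\bigotimes_{\tau\in\pi}\mu_\tau$.

These measures are locally finite on open orthants and homogeneous under dilations, so they factor in polar coordinates. We always choose homogeneous versions of densities and kernels. In particular, $\kappa_\tau(ry,rE)=\kappa_\tau(y,E)$.

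The multivariate Mecke formula [9, Ch. 4] gives the following description, due to [4]:
$$P\big(\Pi=\pi,\ X_C\in dx,\ \varphi^\tau\in df^\tau\ \forall\tau\in\pi\big)
=P(X_C\le x)\,\mu_\pi(dx)\prod_{\tau\in\pi}\mathbf 1\{f^\tau_{C\setminus\tau}<x_{C\setminus\tau}\}\,\kappa_\tau(x_\tau,df^\tau). \tag{1}$$
Given these variables, the other atoms form a Poisson process with intensity $\mu|_{\{f_C<x\}}$. For any $\varepsilon>0$, with positive probability they are all at most $\varepsilon$ at $i$. Hence $m_i$ is also the essential infimum of $\max_\tau\varphi^\tau_i$ under $P_x$.

The measures $\mu_\pi$ may be neither equivalent nor mutually singular. The next two lemmas deal with this. Define the dilation-invariant measure $\lambda=\sum_\pi\|x\|^{|\pi|}\mu_\pi$, and let $d_\pi=d\mu_\pi/d\lambda$.

**Lemma 6.** For $\lambda$-a.e. $x$, the set $\{\pi:d_\pi(x)>0\}$ has an element $\omega(x)$ that refines all its elements.

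*Proof.* The set is a.e. nonempty, so it suffices to show that it is a.e. closed under common refinement. Let $\rho$ be a finite measure equivalent to $\lambda$ restricted to $\{d_\pi>0,\ d_{\pi'}>0\}$, and write $\rho_\tau$ for its marginals.

A finite measure that is absolutely continuous with respect to a $\sigma$-finite product measure is absolutely continuous with respect to the product of its own marginals. Hence
$$\rho\ll\bigotimes_{\tau\in\pi}\rho_\tau,\qquad \rho\ll\bigotimes_{\tau'\in\pi'}\rho_{\tau'} .$$
Projecting the second relation onto $\tau$ gives $\rho_\tau\ll\bigotimes_{\tau'}\rho_{\tau\cap\tau'}$. Thus $\rho\ll\bigotimes_{\sigma\in\pi\wedge\pi'}\rho_\sigma$.

For $\sigma\subset\tau\in\pi$ we have $\rho_\sigma\ll\mu_\sigma$, because $\rho_\tau\ll\mu_\tau$ and the $\sigma$-marginal of $\mu_\tau$ is at most $\mu_\sigma$. So $\rho\ll\mu_{\pi\wedge\pi'}$, which means that $d_{\pi\wedge\pi'}>0$ $\rho$-a.e. ∎

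Work on the cone where $\omega(x)$ equals a fixed partition $\omega$. Call the blocks of $\omega$ *cells*, and nonempty unions of cells *clusters*. For a cluster $\tau$, let $n(\tau)$ be its number of cells and let $\nu_\tau$ be the product of the $\mu_\sigma$ over its cells $\sigma$. Let $\eta_\tau$ be the density of the absolutely continuous part of $\mu_\tau$ with respect to $\nu_\tau$. Define finite measures on $\mathcal F$ by
$$M_\tau(E)=M^x_\tau(E)=\eta_\tau(x_\tau)\,\kappa_\tau\big(x_\tau,\ E\cap\{f_{C\setminus\tau}<x_{C\setminus\tau}\}\big).$$

On our cone, $\lambda$ is equivalent to $\mu_\omega$, and $\mu_\pi$ vanishes unless $\pi$ is a partition into clusters. In that case $\mu_\pi$ coincides there with its absolutely continuous part $\big(\prod_{\tau\in\pi}\eta_\tau\big)\mu_\omega$. So (1) gives
$$P_x\big(\Pi=\pi,\ \varphi^\tau\in df^\tau\ \forall\tau\in\pi\big)\ \propto\ \prod_{\tau\in\pi}M_\tau(df^\tau), \tag{2}$$
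where $\pi$ runs over the partitions into clusters. By homogeneity,
$$M^{rx}_\tau(rE)=r^{n(\tau)-1}M^x_\tau(E). \tag{3}$$

Let $\mathcal E$ be the countable family consisting of $\mathcal F$ and the sets $\{f_i\le a\}$ and $\{f_i>a\}$, for $i\in T$ and rational $a$.

**Lemma 7 (heredity).** For a.e. $x$, all clusters $\sigma\subset\tau$ and all $E\in\mathcal E$,
$$M_\tau(E)>0\ \Longrightarrow\ M_\sigma(E)>0 .$$

*Proof.* We first note a general fact. If $\nu$ is a locally finite homogeneous measure on an open orthant and $k\ge0$ is Borel, then
$$\int_{z<z_0}k\,d\nu>0\qquad\text{for $\nu$-a.e. $z_0$ with }k(z_0)>0. \tag{4}$$
Indeed, among the exceptional points lying in the support of $\nu|_{\{k>0\}}$, no two are strictly ordered. They therefore form a Borel set meeting each ray at most once. Such a set is null, by polar coordinates.

Now fix $E$ and $\sigma\subsetneq\tau$, and put $\sigma'=\tau\setminus\sigma$. For a rational vector $q$ indexed by $C\setminus\tau$, set
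$$E_q=E\cap\{f_{C\setminus\tau}<q\},\qquad k_q(y,z)=\eta_\tau(y,z)\,\kappa_\tau((y,z),E_q),$$
where $y$ and $z$ are indexed by $\sigma$ and $\sigma'$. For a rational vector $q'$, the measure $\mu(f_\sigma\in dy,\ f\in E_q,\ f_{\sigma'}<q')$ dominates $\big(\int_{z<q'}k_q(y,z)\,\nu_{\sigma'}(dz)\big)\nu_\sigma(dy)$. Comparing absolutely continuous parts, for $\nu_\sigma$-a.e. $y$ we get
$$\eta_\sigma(y)\,\kappa_\sigma\big(y,E_q\cap\{f_{\sigma'}<q'\}\big)\ \ge\ \int_{z<q'}k_q(y,z)\,\nu_{\sigma'}(dz). \tag{5}$$

If $M_\tau(E)>0$, then $k_q(x_\sigma,x_{\sigma'})>0$ for some rational $q<x_{C\setminus\tau}$. By (4) and Fubini's theorem, outside a $\mu_\omega$-null set of $x$, the right side of (5) is then positive at $y=x_\sigma$ for some rational $q'<x_{\sigma'}$. The left side is at most $M_\sigma(E)$. ∎

From now on "a.e. $x$" refers to the law of $X_C$. By Lemma 7, $M_\sigma\ne0$ for every cell $\sigma$. Hence every cluster with $M_\tau\ne0$ is a block of $\Pi$ with positive $P_x$-probability. For $c,c'\in C$ and $i,j\notin C$, the edges of $\mathcal G(x)$ are therefore as follows.

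* **(G1)** $c\sim c'$ if and only if $M_{\sigma\cup\sigma'}\neq0$, where $\sigma\ni c$ and $\sigma'\ni c'$ are cells, possibly equal.
* **(G2)** $c\sim i$ if and only if $M_\sigma(f_i>m_i)>0$ for the cell $\sigma\ni c$.
* **(G3)** $i\sim j$ if and only if $\mu(f_C<x,\ f_i>m_i,\ f_j>m_j)>0$.

The first two follow from Lemma 7. In (G3), "if" follows from the description of the non-extremal atoms. For "only if", let $S$ be the support of $\mu$ in the product topology. It is a closed cone that a.s. contains all atoms. If an atom $f$ is active at $i$ and $j$, then for small $\varepsilon$ the point $(1-\varepsilon)f$ of $S$ lies in the open set appearing in (G3).

## 3. Proof of Theorem 4 and Corollary 5

### Sufficiency

Fix $x$ for which there is no $C$-path from $A$ to $B$. Let $C_A$ consist of the points of $C$ joined to $A$ by a $C$-path, and let $C_B=C\setminus C_A$. There is no edge between $A\cup C_A$ and $B\cup C_B$.

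Every cluster with $M_\tau\ne0$ lies in $C_A$ or in $C_B$. So by (2), the families $(\varphi^c)_{c\in C_A}$ and $(\varphi^c)_{c\in C_B}$ are independent under $P_x$. The first is a.s. inactive on $B$, and the second is a.s. inactive on $A$.

By (G3), the non-extremal atoms active somewhere in $A$ and those active somewhere in $B$ form independent Poisson processes. They are also independent of the extremal atoms. Finally, for $i\notin C$,
$$X_i=m_i\vee\sup\{f_i: f\in\Phi\text{ active at }i\}\qquad P_x\text{-a.s.}$$
Thus $X_A$ and $X_B$ are functions of independent families.

### Necessity

Suppose that $X_i\perp X_j\mid X_C$. It suffices to show that a.s. there is no $C$-path from $i$ to $j$. Step 1 adapts the scaling argument of [5, 11]. Step 3 shows that the contributions of different paths cannot cancel.

**Step 1: a polynomial identity.** For a.e. $x$, the conditional distribution function of $(X_i,X_j)$ factorises at all thresholds. The law of $X_C$ is equivalent to the restriction of $\lambda$ to a cone. By Fubini's theorem, for a.e. $x$ the factorisation therefore holds at $rx$ for Lebesgue-a.e. $r>0$. Fix such an $x$, at which the conclusions of Section 2 also hold.

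Take rationals $a>m_i$ and $b>m_j$, and put
$$E_0=\mathcal F,\qquad E_1=\{f_i\le a\},\qquad E_2=\{f_j\le b\},\qquad E_3=E_1\cap E_2 .$$
Summing over partitions into clusters, define the polynomials
$$Z_k(r)=\sum_\pi\prod_{\tau\in\pi}r^{n(\tau)-1}M_\tau(E_k).$$
By (2) and (3),
$$P_{rx}(\Phi\subset rE_k)=\frac{Z_k(r)}{Z_0(r)}\exp\Big(-\frac1r\,\mu(f_C<x,\ f\notin E_k)\Big).$$
The factorisation thus reads
$$Z_0(r)Z_3(r)\,e^{\beta/r}=Z_1(r)Z_2(r),\qquad \beta=\mu(f_C<x,\ f_i>a,\ f_j>b).$$
The polynomials $Z_1,Z_2$ are nonzero because $a>m_i$ and $b>m_j$. So $e^{\beta/r}$ is a rational function of $r$. This forces $\beta=0$ and
$$Z_0Z_3=Z_1Z_2. \tag{6}$$
Letting $a\downarrow m_i$ and $b\downarrow m_j$, we get $i\not\sim j$ from (G3).

**Step 2: the constant term.** For each cell $\sigma$ put
$$p_\sigma=\frac{M_\sigma(f_i>a)}{M_\sigma(\mathcal F)},\qquad q_\sigma=\frac{M_\sigma(f_j>b)}{M_\sigma(\mathcal F)}.$$
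By (G2), we can fix $a,b$ so close to $m_i,m_j$ that $I=\{\sigma:p_\sigma>0\}$ and $J=\{\sigma:q_\sigma>0\}$ are exactly the sets of cells adjacent to $i$ and to $j$.

Since $Z_1,Z_2\neq0$, Lemma 7 gives $p_\sigma,q_\sigma<1$. Since $i\not\sim j$, we have $M_\sigma(E_3)=(1-p_\sigma-q_\sigma)M_\sigma(\mathcal F)$. At $r=0$, identity (6) becomes
$$\prod_\sigma(1-p_\sigma-q_\sigma)=\prod_\sigma(1-p_\sigma)(1-q_\sigma)>0 .$$
Each factor on the left is nonnegative and at most the corresponding factor on the right. Hence $p_\sigma q_\sigma=0$ for all $\sigma$, that is, $I\cap J=\emptyset$.

**Step 3: longer paths.** Let $\Gamma$ be the graph on the cells that joins distinct $\sigma,\sigma'$ when $M_{\sigma\cup\sigma'}\ne0$. By Lemma 7, every cluster with $M_\tau\ne0$ is a clique of $\Gamma$. Suppose that there is a $C$-path from $i$ to $j$. By (G1) and Steps 1 and 2, the distance $\ell$ from $I$ to $J$ in $\Gamma$ satisfies $1\le\ell<\infty$.

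Introduce a variable $\zeta_\tau$ for each cluster with $n(\tau)\ge2$. Let $\Xi(\zeta)$ be the sum of $\prod\zeta_\tau$ over all families of pairwise disjoint such clusters, including the empty family. We use two standard facts about the formal series $\log\Xi$, the Mayer expansion (see [8, Ch. 5]).

* A monomial has coefficient zero unless its clusters form a connected family under intersection. Indeed, if they split into two groups with disjoint unions, then $\Xi$ factorises once all other variables are set to zero.
* If $\zeta_1,\dots,\zeta_\ell$ correspond to the successive edges of a simple path of cells, then $\zeta_1\cdots\zeta_\ell$ has coefficient $(-1)^{\ell-1}$. Indeed, let $\Xi_k$ be $\Xi$ with only $\zeta_1,\dots,\zeta_k$ nonzero. Put $R_0=1$ and $R_k=\Xi_{k-1}/\Xi_k$. Then $R_k=(1+\zeta_kR_{k-1})^{-1}$, so $\zeta_1\cdots\zeta_k$ has coefficient $(-1)^k$ in $R_k$. Now use $\log\Xi_\ell=\log\Xi_{\ell-1}+\log(1+\zeta_\ell R_{\ell-1})$.

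We have $Z_k(r)=Z_k(0)\,\Xi(\zeta^{(k)})$, where
$$\zeta^{(k)}_\tau=r^{n(\tau)-1}\,\frac{M_\tau(E_k)}{\prod_{\text{cells }\sigma\subset\tau}M_\sigma(E_k)} .$$
So (6) gives the following identity of formal series in $r$:
$$\log\Xi(\zeta^{(0)})-\log\Xi(\zeta^{(1)})-\log\Xi(\zeta^{(2)})+\log\Xi(\zeta^{(3)})=0. \tag{7}$$
We compute its coefficient of $r^\ell$.

If $\tau$ contains no cell of $I$, then $M_\tau(f_i>a)=0$ by Lemma 7. In that case $\zeta^{(0)}_\tau=\zeta^{(1)}_\tau$ and $\zeta^{(2)}_\tau=\zeta^{(3)}_\tau$. So monomials whose clusters all avoid $I$ cancel in (7), and the same holds for $J$.

Every remaining nonzero term comes from a connected family of cliques of $\Gamma$ meeting both $I$ and $J$. Such a family has at least $\ell$ members, so the term has degree at least $\ell$ in $r$. The degree equals $\ell$ only for the product of the edges of a shortest path $\sigma_0\in I,\ \sigma_1,\dots,\ \sigma_\ell\in J$.

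On such a path, only $\sigma_0$ lies in $I$ and only $\sigma_\ell$ lies in $J$. Each edge $e$ thus contains a cell outside $I$ and a cell outside $J$. By Lemma 7, $M_e(E_k)=M_e(\mathcal F)$ for all $k$. The path therefore contributes
$$(-1)^{\ell-1}\Big(\frac1{1-p_{\sigma_0}}-1\Big)\Big(\frac1{1-q_{\sigma_\ell}}-1\Big)\prod_e\zeta^{(0)}_e$$
to (7). These contributions are nonzero and all have the same sign. This contradicts (7) and proves Theorem 4. ∎

### Proof of Corollary 5

Part 1 is immediate, since $\mathcal G(x)$ does not depend on $A$ or $B$.

For part 2, formula (1) shows that equivalent exponent measures give equivalent joint laws of the extremal atoms. Since $X_C$ is a function of these atoms, their conditional laws given $X_C=x$ are equivalent for a.e. $x$. So the $m_i$ agree, and so do the edges meeting $C$. The other edges agree by (G3).

For part 3, a splitting clearly implies conditional independence. Conversely, let $\Delta$ be the graph on $A\cup B\cup C$ that joins $s,t$ when $\mu(f_s>0,f_t>0)>0$. Distinct components of $\Delta$ carry independent subvectors. So if no splitting exists, there is a shortest $\Delta$-path $i,c_1,\dots,c_k,j$ from $A$ to $B$, and all $c_l$ lie in $C$. By minimality, $\mu$-a.e. $f$ that is positive at two consecutive vertices of this path vanishes at its other vertices.

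The positive density gives $m_i=m_j=0$ a.e. Each $\mu_\tau$ is absolutely continuous, by (1) with $C=\tau$, and the cells are singletons. For $\tau=\{c_l,c_{l+1}\}$, the density $\eta_\tau$ is positive whenever $x_{c_{l+1}}/x_{c_l}$ lies in a certain set of positive Lebesgue measure.

Choose $x_{c_1},\dots,x_{c_k}$ with such ratios, and take the other coordinates of $x$ sufficiently large. Outside a null set, (G1)–(G3) show that the path belongs to $\mathcal G(x)$. These $x$ have positive probability, so conditional independence fails by Theorem 4. ∎

## 4. Two constraints on the support

Let $K$ be the closure of the set of finite maxima of elements of $S$. It is a cone, closed under finite maxima, and it is the support of the law of $X$. Indeed, $X\in K$ a.s. Conversely, fix a finite window and $f^1,\dots,f^n\in S$ that are nonzero on it. With positive probability, $\Phi$ has an atom near each $f^k$ and all other atoms are small on the window.

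**Lemma 8.** Suppose that $X_i\perp X_j\mid X_C$, and let $g\in K$.

* (a) If $f\in S$ and $f_C\le g_C$, then $f_i\le g_i$ or $f_j\le g_j$.
* (b) Let $c\in C$, $y>g_c$ and $H=\{h\in S: h_c=y,\ h\le g\text{ on }C\setminus\{c\}\}$. Then at least one of the maps $h\mapsto h_i\vee g_i$ and $h\mapsto h_j\vee g_j$ is constant on $H$.

*Proof.* Suppose that one of the statements fails. Replace $g$ by $(1+\varepsilon)g\vee\varepsilon g'$, with $g'\in K$ everywhere positive and $\varepsilon$ small. The failure persists, and the functions witnessing it now lie strictly below $g$ on $C$, respectively on $C\setminus\{c\}$.

(a) Choose $f_C<z<g_C$, $g_i<a<f_i$ and $g_j<b<f_j$. The event $\{X_C>z,\ X_i<a,\ X_j<b\}$ has positive probability. So the set of $x$ with $x>z$, $m_i<a$ and $m_j<b$ has positive probability. For these $x$, the open set in (G3) contains $f\in S$. Thus $i\sim j$, contradicting Theorem 4.

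(b) There are $h^1,\dots,h^4\in H$ and $a,b$ with
$$h^1_i\vee g_i<a<h^2_i,\qquad h^3_j\vee g_j<b<h^4_j .$$
Take small neighbourhoods $U$ of $g$, $R$ of $y$, and $W_k$ of $h^k/y$ in $\{w_c=1\}$. Let $\Omega_k$ be the event that $\Phi$ has an atom $rw$ with $r\in R$ and $w\in W_k$, while the maximum of the other atoms lies in $U$.

If the neighbourhoods are small enough, this atom is $\varphi^c$, and it is extremal at no other point of $C$. The Mecke formula gives
$$P(\Omega_k,\ X_C\in D)=Q_c(W_k)\int_R P\big(X\in U,\ (r,X_{C\setminus\{c\}})\in D\big)\,r^{-2}dr .$$
Here $Q_c(W_k)>0$, and the integral is a nonzero measure in $D$ that does not depend on $k$. So all four $P_x(\Omega_k)$ are positive on a set of $x$ of positive probability.

For such $x$, the event $\Omega_1$ shows that $m_i<a$, and then $\Omega_2$ shows that $c\sim i$. Likewise $c\sim j$. This contradicts Theorem 4. ∎

Now let $X$ be stationary and $N$-Markov, so that $\mu$, $S$ and $K$ are shift-invariant. Let $f,h\in S$ with $h_0=1$, let $\Lambda\ni0$ be finite, and let $j\notin\Lambda\cup\partial\Lambda$. Lemma 8(a), applied with $g=\max_{c\in\partial\Lambda}f_c\,h(\cdot-c)$, gives
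$$f_0\le\max_{c\in\partial\Lambda}f_c\,h_{-c}\qquad\text{or}\qquad f_j\le\max_{c\in\partial\Lambda}f_c\,h_{j-c}. \tag{8}$$

## 5. Proof of Theorem 2

Assume that no $v\in N$ is a period of $X$.

**Step 1: some nonzero $h\in S$ vanishes at infinity.** This step uses the link between bounded extremal regions and dissipativity found by Dombry and Kabluchko [6]. We give a direct argument.

For each $c\in N$ there is $h^c\in S$ with $h^c_c=1$ and $h^c_0<1$. Otherwise $X_0\ge X_c$ a.s., and equality of the margins would make $c$ a period. Fix $\beta$ with $\max_c h^c_0<\beta<1$.

There is $f\in S$ with $f_0>\beta\max_{c\in N}f_c$. Otherwise $X_t\le\beta\max_{c\in N}X_{t+c}$ for all $t$. Iterating $n$ times would give $P(X_0>1)=O(n^d\beta^n)\to0$, which is absurd.

Choose $y$ with $\max_{c\in N}f_c<y<f_0/\beta$, and put $g=y\max_c h^c\in K$. Then $f_N<g_N$ and $f_0>g_0$. These inequalities define an open set of pairs $(f,g)$, which therefore has positive measure under $\mu\otimes\mathrm{Law}(X)$. By Lemma 8(a), a.e. such pair satisfies $\{t:f_t>g_t\}=\{0\}$. Thus
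$$\psi(f)=P\big(\{t:f_t>X_t\}=\{0\}\big)$$
is positive on a set of positive $\mu$-measure.

Stationarity of $X$ gives $\sum_t\psi(f(\cdot+t))\le1$. By shift-invariance of $\mu$,
$$\int\psi(f)\,\#\{t:f_t>\varepsilon\}\,\mu(df)=\int_{\{f_0>\varepsilon\}}\sum_t\psi(f(\cdot-t))\,\mu(df)\le\frac1\varepsilon .$$
So a.e. $f$ with $\psi(f)>0$ vanishes at infinity. Shifting and scaling one such function gives $h\in S$ that vanishes at infinity and has $h_0=\max h=1$.

**Step 2: $h$ decays exponentially.** Apply (8) with $f=h$ and $\Lambda=\{t:h_t>1/2\}$. The first alternative fails. If $\Lambda\cup\partial\Lambda$ lies in the ball of radius $R$, it follows that
$$h_j\le\tfrac12\max_{|c|\le R}h_{j-c}\qquad\text{for }|j|>R .$$
By induction, $h_j\le2^{-n}$ for $|j|>nR$. So $h_j=O(e^{-\alpha|j|})$ for some $\alpha>0$.

**Step 3: almost every $f$ decays exponentially.** For large $|j|$, apply (8) with $\Lambda=\{t:|t|\le|j|/2\}$. There is a constant $L$ such that
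$$f_0\wedge f_j\le Le^{-\alpha|j|/2}\max_{c\in\partial\Lambda}f_c\qquad\text{for all }f\in S .$$
Hence
$$\mu(f_0\wedge f_j>1)\le L\,|\partial\Lambda|\,e^{-\alpha|j|/2}=O(e^{-\alpha|j|/3}).$$
Put $\gamma=\alpha/4$. By homogeneity, $\sum_j\mu(f_0\wedge f_j>e^{-\gamma|j|})<\infty$. The Borel–Cantelli lemma gives $f_j=O(e^{-\gamma|j|})$ for a.e. $f$ with $f_0>0$. By shift-invariance, this holds for a.e. $f$.

Almost every $f$ can now be written uniquely as $u\,w(\cdot-n)$, where $u=\max f$ and $n$ is the lexicographically first maximiser. By homogeneity and shift-invariance, $\mu$ becomes the product of $u^{-2}du$, counting measure in $n$, and a finite measure in $w$. This is a mixed moving maximum representation.

**Positive densities.** Suppose that all margins have positive densities and that $X_0,X_v$ are dependent for some $v\neq0$. Choose $n\ge1$ with $nv\notin N$, and put $C=N\cup\{v,\dots,(n-1)v\}$. The Markov property gives $X_0\perp X_{nv}\mid X_C$. But consecutive terms of $X_0,X_v,\dots,X_{nv}$ are dependent, which contradicts part 3 of Corollary 5. So the $X_t$ are pairwise independent. Then a.e. $f$ is positive at only one site, and the $X_t$ are independent. ∎

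## 6. Proof of Theorem 1

In case (b), $X_\Lambda$ is a function of $X_{\partial\Lambda}$. In case (a), $X$ consists of independent Markov chains on the cosets of $\mathbb Zv$. So both kinds of field are $N$-Markov.

Conversely, let $X$ be $N$-Markov with no period in $N$. By Theorem 2, $\mu$-a.e. $f$ is a nonzero, exponentially decaying element of $S$. Fix such an $f$. Let $\xi^{v,a}$ denote the function equal to $a^n$ at $nv$ for $n\ge0$, and to $0$ elsewhere. We first show that $f$ is a multiple of a shift of some $\xi^{v,a}$.

**Step 1: tilting.** Choose a small $\theta\in\mathbb R^d$, outside a countable union of hyperplanes, so that $f_te^{\theta\cdot t}$ vanishes at infinity and has a unique maximiser. Multiply every element of $S$ and $K$ by $e^{\theta\cdot t}$.

The resulting cones are again shift-invariant. They still satisfy the conclusions of Lemma 8, which only compare values at the same site. Hence they satisfy (8). In Steps 1–3 we work with these tilted cones. After shifting and scaling, the tilted $f$ becomes a function $h$ with
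$$h_0=1,\qquad \delta:=\sup_{t\ne0}h_t<1 .$$

Call $v\ne0$ *prime* if $h_v>h_{t_1}\cdots h_{t_n}$ whenever $v=t_1+\dots+t_n$ with $n\ge2$ and all $t_k\neq0$. In particular, a prime has $h_v>0$. By (8) with $\Lambda=\{0\}$,
$$h_j\le\max_{c\in N}h_ch_{j-c}\qquad\text{for }j\notin N\cup\{0\}.$$
So every prime lies in $N$.

Every $t\ne0$ with $h_t>0$ is a sum of primes. To see this, consider the decompositions of $t$ into $n\ge1$ nonzero terms with $\prod h_{t_k}\ge h_t$. Their length is bounded, because the product is at most $\delta^n$. A longest one consists of primes.

**Step 2: there is at most one prime.** Suppose that $u\neq v$ are primes. Put $i=-v$, $j=-u$ and $C=i+N$. Then $0\in C$, and $j\notin C\cup\{i\}$ by (N). So Lemma 8 applies to $i,j,C$. Define
$$h'=\frac{h(\cdot+v)}{h_v},\qquad h''=\frac{h(\cdot+u)}{h_u},\qquad g=\max_{s\in C\setminus\{0\}}(h_s\vee h'_s\vee h''_s)\,h(\cdot-s).$$
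The functions $h,h',h''$ equal $1$ at $0$, and they are at most $g$ on $C\setminus\{0\}$.

For $s\in C\setminus\{0\}$, the vectors $s$, $s+v$ and $s+u$ are nonzero. Since $u$ and $v$ are prime,
$$g_0=\max_s\Big(h_sh_{-s}\vee\frac{h_{s+v}h_{-s}}{h_v}\vee\frac{h_{s+u}h_{-s}}{h_u}\Big)<1 .$$
Similarly,
$$g_i=\max_s\Big(h_sh_{-v-s}\vee\frac{h_{s+v}h_{-v-s}}{h_v}\vee\frac{h_{s+u}h_{-v-s}}{h_u}\Big)<\frac1{h_v}.$$
For the third term we used the decomposition $u=(s+u)+(-v-s)+v$. In the same way, $v=(s+v)+(-u-s)+u$ gives $g_j<1/h_u$. Therefore
$$h_i\vee g_i<\frac1{h_v}=h'_i,\qquad h_j\vee g_j<\frac1{h_u}=h''_j .$$
This contradicts Lemma 8(b) with $c=0$ and $y=1$.

**Step 3: $h$ is geometric.** If there is no prime, then $h$ is supported at $0$. Otherwise let $v$ be the prime. Then $h$ is supported in $\{0,v,2v,\dots\}$, and by (N) this set meets $N$ only in $v$.

The functions $h$ and $h_v\,h(\cdot-v)$ agree at $v$, vanish on $N\setminus\{v\}$, and differ at $0$. Apply Lemma 8(b) with $g=0$, $C=N$, $c=v$, $i=0$ and $j=nv$ for $n\ge2$. It shows that the two functions agree at $nv$. Thus $h_{nv}=h_vh_{(n-1)v}$, and so $h_{nv}=h_v^n$.

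Undoing the tilt, $f$ is a multiple of a shift of some $\xi^{v,a}$ with $v\in N$. We have $a<1$ because $f$ vanishes at infinity.

**Step 4: there is only one shape.** Suppose that $\xi^{v,a}$ and $\xi^{u,b}$ both lie in $S$, with $u,v\in N$ and $a,b<1$, and that $a>0$. Apply (8) with $f=\xi^{v,a}$, $h=\xi^{u,b}$, $\Lambda=\{0\}$ and $j=2v$. The first alternative fails, so $a^2\le a\,\xi^{u,b}_v$.

Hence $v$ is a positive integer multiple of $u$, and $v=u$ by (N). The inequality then gives $a\le b$, and by symmetry $a=b$. Also, $\xi^{v,0}$ does not depend on $v$.

So $\mu$ is carried by the rays through the shifts of a single function $\xi^{v,a}$, and these rays are distinct. By homogeneity and shift-invariance, $\mu$ equals $L\,r^{-2}dr$ on each ray, with the same constant $L$. The normalisation $\mu(f_0>1)=1$ gives $L=1-a$. This is the exponent measure of the field in (a). ∎

## 7. Chains

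### Proof of Theorem 3

Suppose that the condition holds. On each finite interval, $X$ can then be built from one max-stable pair and independent Fréchet variables by max-linear recursions running outwards from that pair. So $X$ is max-stable.

Conversely, let $X$ be max-stable and take $C=\{t\}$. Given $X_t=x$, the extremal atom is $xw$, where $w$ has law $Q_t$. So $t\sim j$ if and only if $w_j$ is not $Q_t$-a.s. constant.

Call $t$ *forward* if $w_j$ is $Q_t$-a.s. constant for every $j>t$, and *backward* if this holds for every $j<t$. By Theorem 4, every site is forward or backward.

If $t$ is forward, then $f_{t+1}=af_t$ a.e. on $\{f_t>0\}$, for a constant $a$. Hence
$$X_{t+1}=aX_t\vee\sup\{f_{t+1}:f\in\Phi,\ f_t=0\}.$$
The second term is independent of $X_t$, so $(X_t,X_{t+1})$ is autoregressive. Dependence of the pair gives $a>0$. The symmetric statement holds for backward sites.

Suppose that $t$ is forward and $t+1$ is backward. Then the sets $\{f_t>0\}$ and $\{f_{t+1}>0\}$ agree a.e., and $f_{t+1}/f_t$ is constant on them. So $t+1$ is also forward. Thus the successor of a forward site is always forward, and all non-forward sites are backward.

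Take $k=-\infty$ if all sites are forward, $k=+\infty$ if none is, and otherwise let $k$ be the last non-forward site. ∎

### An infinite-dimensional family of order two

The following result also shows that condition (N) cannot simply be dropped from Theorem 1.

**Proposition 9.** Let $h:\mathbb Z\to(0,\infty)$ have sum $1$, with $h_{t+1}/h_t$ strictly decreasing. Let the $F_n$ be i.i.d. standard Fréchet. Then $X_t=\max_nF_nh_{t-n}$ is a stationary simple max-stable Markov chain of order two.

*Proof.* Only the Markov property needs proof. Take $C=\{0,1\}$ and put $r=x_1/x_0$. The atoms are multiples of the functions $h^n=h(\cdot-n)$. For $n<n'$, the quotient $h^{n'}_t/h^n_t$ is strictly increasing in $t$. In particular, the *slope* $\rho_n=h^n_1/h^n_0$ is strictly increasing in $n$.

The slope of $\varphi^1$ is at least $r$. So if $\rho_n\le r$ and $j\ge2$, then $x_1h^n_j/h^n_1\le\varphi^1_j\le X_j$ a.s. It follows that atoms of slope at most $r$ are inactive at every $j\ge2$. Symmetrically, $\varphi^0$ has slope at most $r$, and atoms of slope at least $r$ are inactive at every $i<0$.

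Consequently there is no edge from the past to the future, from $0$ to the future, or from $1$ to the past. A $C$-path from past to future would have to be $i,0,1,j$.

If $r$ is none of the $\rho_n$, then $0\not\sim1$. If $r$ is one of the $\rho_n$, then $\varphi^0=\varphi^1$ a.s. by (1), because $\mu_{\{0\}}\otimes\mu_{\{1\}}$ is absolutely continuous. This atom has slope $r$, so it is inactive outside $C$. In both cases there is no such path, and Theorem 4 applies. ∎

## References

1. C. Améndola, C. Klüppelberg, S. Lauritzen, N. M. Tran, Conditional independence in max-linear Bayesian networks, *Ann. Appl. Probab.* 32 (2022). arXiv:2002.09233.
2. S. Asenova, J. Segers, Max-linear graphical models with heavy-tailed factors on trees of transitive tournaments. arXiv:2209.14938.
3. L. de Haan, A spectral representation for max-stable processes, *Ann. Probab.* 12 (1984).
4. C. Dombry, F. Eyi-Minko, Regular conditional distributions of continuous max-infinitely divisible random fields, *Electron. J. Probab.* 18 (2013). arXiv:1109.6492.
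5. C. Dombry, F. Eyi-Minko, Stationary max-stable processes with the Markov property, *Stochastic Process. Appl.* 124 (2014). arXiv:1302.3041.
6. C. Dombry, Z. Kabluchko, Random tessellations associated with max-stable random fields, *Bernoulli* 24 (2018).
7. S. Engelke, J. Ivanovs, K. Strokorb, Graphical models for infinite measures with applications to extremes. arXiv:2211.15769.
8. S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.
9. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
10. S. Lauritzen, *Graphical Models*, Oxford University Press, 1996.
11. I. Papastathopoulos, K. Strokorb, Conditional independence among max-stable laws, *Statist. Probab. Lett.* 108 (2016). arXiv:1506.03927.
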